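\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\val}[2]{\langle #1,#2\rangle}
\newcommand{\xl}{\underline x}
\newcommand{\xu}{\overline x}

\title{Long Bonds in Place of Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucas and Stokey argued that a government can use the maturity of its debt to make its successors follow the optimal tax plan. Debortoli, Nunes, and Yared showed that this can fail. We determine how much welfare is then lost. In the stochastic Lucas--Stokey economy with bounded tax rates, and under a regularity condition on the initial Ramsey problem alone, every Markov equilibrium attains Ramsey welfare up to $O(1/M)$, where $M$ is the limit on the face value of debt. No government commits to any future tax. Equilibria exist when budget imbalances can be settled at a finite cost, however large, and the bound also covers exact budget balance. In the Debortoli--Nunes--Yared economy the rate $1/M$ is sharp, and no equilibrium exists if the limit is removed. Their economy behaves differently when promised payments must decline with maturity. The equilibrium allocation is then unique: it is the best plan whose taxes never exceed the Laffer peak, and debt becomes a consol in finite time.
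\end{abstract}

\clearpage
\section{Introduction}
\label{sec:introduction}

A government that issues a long bond leaves its value in the hands of later governments. Even if they never default, their taxes move consumption, and consumption moves interest rates. Each of them can reduce the market value of the debt it inherits by departing from the tax plan on which that debt was priced. Lenders foresee this. How much does an economy lose when its governments honor their bonds but can promise nothing about taxes?

For a long time the accepted answer was that it loses nothing. \citet{LucasStokey1983} constructed a maturity structure under which the continuation of the optimal plan satisfies each successor's first-order conditions. \citet{DNY2021} showed that the construction can fail. When initial debt is high, the optimal plan sets future taxes above the peak of the Laffer curve, because doing so makes the debt cheaper to roll over. A successor would rather raise the same revenue at a lower rate, and no maturity structure changes its mind. Their result shows that the Ramsey plan cannot always be sustained. It leaves open what governments achieve in its place.

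This paper answers that question. We study a sequence of benevolent governments, each of which chooses the current labor tax and trades bonds of every maturity at market prices. A government's payoff depends only on the current shock and on the debt it inherits, so that it cannot be punished for its predecessors' conduct. Face values are subject to a limit $M$.

Theorem \ref{thm:main} shows that the welfare loss is at most of order $1/M$ in every equilibrium. It allows spending shocks and nonseparable preferences. It requires bounded tax rates and a regular Ramsey problem at the initial date, but places no concavity or Laffer-curve restriction on the problems of later governments.

The reason is that a bond can be devalued only once. A government lowers the value of a bond by arranging low taxes, and hence low marginal utility, for the date on which it matures. Suppose that marginal utility on that date is already expected to be as low as it can be. Buyers have then priced in the whole devaluation, and nothing is left for a successor to take. Such a bond fixes the government's liability in units of utility, which is what is needed to align its incentives with those of the original planner. The protection costs a tax distortion at maturity. Moving maturity to a distant date $T$ reduces this cost in proportion to $\beta^T$, where $\beta$ is the discount factor, and raises the required face value in proportion to $\beta^{-T}$.

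We then turn to the economy of \citet{DNY2021}. There the loss is also at least of order $1/M$, and without a debt limit there is no equilibrium (Proposition \ref{prop:sharp}). Neither statutory tax bounds nor government lending is needed for the loss to vanish: the option to refinance with one zero-coupon bond is enough (Proposition \ref{prop:bullet}).

Our last result concerns governments that lack this option. If debt must consist of annuities and consols, so that payments never rise with maturity, the game can be solved completely (Theorem \ref{thm:annuity}). Lack of commitment is then equivalent to a rule that forbids taxes above the Laffer peak. At high debt this rule has a strictly positive cost, even though face values are unrestricted.

\subsection{Related literature}

The problem goes back to \citet{KydlandPrescott1977}. The maturity solution of \citet{LucasStokey1983} was extended to monetary economies by \citet{AKN2004} and \citet{PPS2006}. We use the Lucas--Stokey device of choosing debt to match a successor's first-order conditions at several points below.

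The closest papers are \citet{DNY2021,DNY2022}. The first supplies the counterexample. The second studies the Markov game with a full set of maturities in a deterministic economy, and shows that a stationary maturity structure must be flat. We use its observation that a government inheriting a consol attains the commitment outcome. To our knowledge, equilibrium welfare and the infinite-horizon equilibrium path have not been determined for debts at which the Lucas--Stokey construction fails. \citet{DebortoliNunes2013} and \citet{DNY2017} study Markov equilibria with narrower sets of bonds.

Existing ways of recovering the Ramsey plan add some ability to commit or to punish. \citet{JSW2024} introduce instantaneous debt and require each government to preserve its purchasing power. \citet{ClymoLanteri2020} let governments fix policy over a finite horizon. \citet{ChariKehoe1990} rely on history-dependent expectations. Our implementation is approximate, but it uses none of these devices and holds in every Markov equilibrium. The idea that a promise involving marginal utility makes the Ramsey problem recursive is due to \citet{KydlandPrescott1980}; see also \citet{CNT2020}. What we add is that ordinary bonds can reproduce such a promise.

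Section \ref{sec:model} sets out the model, and Section \ref{sec:equilibria} establishes existence. Section \ref{sec:main} contains the main theorem. Sections \ref{sec:benchmark} and \ref{sec:annuity} analyze the high-debt economy, and Section \ref{sec:scope} explains what the results leave open. All longer arguments appear in the appendices.

\section{The model}
\label{sec:model}

Time is discrete and infinite. A public shock $s$ follows a finite Markov chain with transition probabilities $\pi(s,s')$ and determines government spending $g_s$. The common discount factor is $\beta\in(0,1)$.

\subsection{Households and taxes}

One unit of labor produces one unit of output, so $n=c+g_s$. The representative household has concave, twice continuously differentiable utility $u(c,n)$, with $u_c>0>u_n$. The government levies a proportional labor tax. As usual, we describe its policy by the resulting consumption $c$, chosen from an interval $I_s$. Evaluating at $(c,c+g_s)$, define
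\begin{equation}
 U_s(c)=u,\qquad x_s(c)=u_c,\qquad H_s(c)=u_cc+u_nn,\qquad \tau_s(c)=1+\frac{u_n}{u_c}.
\end{equation}
Here $\tau_s$ is the tax rate and $S_s=H_s/x_s$ is the primary surplus. Note that $U_s'=x_s\tau_s$.

We say that \emph{taxes are bounded} if each $I_s$ is compact and lies where the stated conditions on $u$ hold. The bounds may be arbitrarily wide.

\subsection{Debt, prices, and timing}

Given the current shock, a \emph{node} $h$ is a finite sequence of future shocks with positive probability. Its length is $|h|$, the present is $\varnothing$, and $w(h)=\beta^{|h|}\Pr(h)$. A subscript $h$ on $U$, $x$, $H$, $S$, or $I$ refers to the shock prevailing at $h$.

A \emph{debt} is a bounded function $b$ on nodes, where $b(h)$ is the quantity of goods owed at $h$. Negative entries are assets. Its restriction to the subtree starting at $h$ is $b_{|h}$. A \emph{price system} is a positive function $p$ with $\sum_hw(h)p(h)<\infty$; in equilibrium, $p(h)$ is expected marginal utility at $h$. The market value of $b$ in units of utility is
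\[
 \val pb=\sum_hw(h)p(h)b(h).
\]
Debt must belong to an admissible set $\cB_s$. Unless we say otherwise,
\begin{equation}
 \cB_s=\{b:|b(h)|\le M\text{ for all }h\}.
 \label{eq:box}
\end{equation}
The case $M=\infty$ admits all bounded debts. A \emph{consol} is a debt that pays $S_s(c_s)$ whenever the shock is $s$, for some fixed $c_s\in I_s$. It can be serviced forever without any trade in bonds.

A government inherits $b$, chooses $c$, and leaves debt $b_{s'}$ for each possible next shock $s'$. If the corresponding prices are $p_{s'}$, its budget residual in units of utility is
\begin{equation}
 R=H_s(c)-x_s(c)b(\varnothing)+\beta\sum_{s'}\pi(s,s')\val{p_{s'}}{b_{s'}-b_{|s'}}.
 \label{eq:residual}
\end{equation}
Any residual is settled with households in a lump sum, at an additive utility cost $\chi|R|$, where $\chi\in(0,\infty]$ and $\infty\cdot0=0$. The case $\chi=\infty$ requires exact balance and is the model of Lucas and Stokey. A finite $\chi$ gives every debt a well-defined, though possibly very costly, continuation.

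\subsection{The government's decision}

A \emph{position} is a triple $e=(s,b,p)$ with $b\in\cB_s$. Fix a set $\cE$ of positions. A debt is \emph{financed} if it appears in some position of $\cE$. Let $V(s,b)$ be a real-valued function on the financed debts; we also write it as $V(e)$. A \emph{choice} at $(s,b)$ consists of $c\in I_s$ and positions $e_{s'}=(s',b_{s'},p_{s'})\in\cE$. Its payoff is
\begin{equation}
 U_s(c)-\chi|R|+\beta\sum_{s'}\pi(s,s')V(s',b_{s'}).
 \label{eq:payoff}
\end{equation}

\begin{definition}
\label{def:eq}
A \emph{Markov equilibrium} consists of $\cE$, $V$, and a lottery over choices at each position in $\cE$, such that:
\begin{enumerate}[label=(\roman*)]
 \item Every admissible consol is financed. If a choice at an admissible $(s,b)$ has a finite payoff, then $b$ is financed and $V(s,b)$ is at least that payoff.
 \item The lottery at $(s,b,p)$ is concentrated on choices with payoff $V(s,b)$, and it satisfies $p(\varnothing)=\E x_s(c)$ and $p_{|s'}=\E p_{s'}$.
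 \item The lotteries define a stochastic process of play from each position, and
 \begin{equation}
  V(s,b)=\E\sum_{t\ge0}\beta^t(U_t-\chi|R_t|),
  \qquad
  \val pb=\E\sum_{t\ge0}\beta^t(H_t-R_t).
  \label{eq:nobubble}
 \end{equation}
\end{enumerate}
\end{definition}

Condition (i) rules out profitable deviations, (ii) imposes rational expectations, and (iii) rules out bubbles. The identities \eqref{eq:nobubble} follow by iterating \eqref{eq:residual} and \eqref{eq:payoff} whenever $V$ and $\val pb$ are bounded.

An equilibrium is \emph{pure} if each financed debt has one price system and the lotteries are degenerate. With $\chi=\infty$, this is the Markov perfect competitive equilibrium of \citet{DNY2022}. Definition \ref{def:eq} is broader. An indifferent government may randomize, and the way it breaks ties may depend on the prices at which its debt was sold, although its payoff may not.\footnote{Making tie-breaking part of the solution follows \citet{SimonZame1990}. Results stated for every equilibrium apply in particular to pure equilibria.} From now on, a position means an element of $\cE$.

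\subsection{The Ramsey problem}

Fix an initial shock $s_0$ and debt $b^\circ$. A government with commitment chooses a plan $c(h)\in I_h$ to maximize $\sum_hw(h)U_h(c(h))$ subject to
\begin{equation}
 \sum_hw(h)\bigl[H_h(c(h))-x_h(c(h))b^\circ(h)\bigr]=0.
 \label{eq:budget}
\end{equation}
Let $V^R$ be the value of this problem. For $m\ge0$ and a payment $d$, write
\[
 \Lambda_h(c;m,d)=mU_h(c)+H_h(c)-x_h(c)d.
\]

\begin{definition}
\label{def:regular}
The debt $b^\circ$ is \emph{regular} if there are $\mu>0$ and a plan $c^*$ satisfying \eqref{eq:budget} such that:
\begin{enumerate}[label=(\alph*)]
 \item $c^*(h)$ maximizes $\Lambda_h(\cdot\,;\mu,b^\circ(h))$ on $I_h$ at every node;
 \item $c^*(\varnothing)$ is interior and the initial tax rate is not zero.
\end{enumerate}
\end{definition}

Part (a) says that $c^*$ is a Ramsey plan with Lagrange multiplier $1/\mu$. Part (b) says that a small change in the initial tax has a first-order effect on the budget. Indeed, at $c^*(\varnothing)$,
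\begin{equation}
 H_{s_0}'-x_{s_0}'b^\circ(\varnothing)=-\mu x_{s_0}\tau_{s_0}\ne0.
 \label{eq:slope}
\end{equation}
Both conditions concern the initial planner. They do not make $c^*$ time consistent, as Section \ref{sec:benchmark} will show.

\section{Markov equilibria}
\label{sec:equilibria}

Bond prices may jump when a successor switches between two optimal policies, so the existence of equilibrium needs an argument.

\begin{proposition}
\label{prop:existence}
Suppose taxes are bounded and $\chi,M<\infty$. Let each $\cB_s$ be a nonempty subset of \eqref{eq:box} that is closed under pointwise convergence. Then there is a Markov equilibrium in which every admissible debt is financed.
\end{proposition}

The following identity compares any equilibrium with any Ramsey problem. It is obtained by combining the two equations in \eqref{eq:nobubble} with $\val pd=\E\sum_t\beta^tx_td(h_t)$, where $h_t$ is the node reached after $t$ periods.

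\begin{lemma}
\label{lem:accounting}
For every position $(s,b,p)$, debt $d$, and $m\ge0$,
\begin{equation}
 mV(s,b)+\val p{b-d}
 =\E\sum_{t\ge0}\beta^t\bigl[\Lambda_{h_t}(c_t;m,d(h_t))-P_t\bigr],
 \label{eq:accounting}
\end{equation}
where $P_t=0$ if $\chi=\infty$, and $P_t=m\chi|R_t|+R_t\ge(m\chi-1)|R_t|$ otherwise.
\end{lemma}

Take $b=d=b^\circ$ and $m=\mu$. If $\chi>1/\mu$, so that lump-sum settlement is more costly than ordinary taxation, the lemma gives $V(s_0,b^\circ)\le V^R$. The question is how close an equilibrium comes to this bound.

\section{The approximate-commitment theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Suppose taxes are bounded and $b^\circ$ is regular. There are constants $C$ and $M_0$, depending only on the economy and its initial Ramsey problem, with the following property. For every $M\in[M_0,\infty]$, every $\chi\in(1/\mu,\infty]$, and every Markov equilibrium, the debt $b^\circ$ is financed and
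\begin{equation}
 V^R-\frac CM\le V(s_0,b^\circ)\le V^R.
 \label{eq:main}
\end{equation}
\end{theorem}

The conclusion extends from welfare to allocations. By \eqref{eq:accounting}, the expected discounted shortfall of $\Lambda$ from its maximum is at most $\mu C/M$. If the maximizers in Definition \ref{def:regular} are unique, equilibrium consumption and taxes therefore converge in probability to their Ramsey values at every date.

The proof describes an option open to the first government. Let $x_s^-$ and $x_s^+$ be the minimum and maximum of $x_s$ on $I_s$, and fix a distant date $T$. Governments before $T$ can set Ramsey taxes and pay the initial debt as it falls due. They can cover each deficit by selling bonds due at $T$, whose price is no lower than that implied by $x^-$. They can invest each surplus in bonds due at $T+1$, whose price is no higher than that implied by $x^+$. Valued at these worst-case prices, their trades never lose money. A successor need not follow this policy, but it departs from it only to obtain higher welfare, and its predecessor values that welfare too.

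The remaining difficulty is to settle the accumulated positions at those same prices. The government at $T$ can choose $x^-$ for itself. It needs a successor who is willing to choose nearly $x^+$. Lemma \ref{lem:extreme} in the appendix shows that every equilibrium contains such a successor.

\subsection{When the plan must be exactly time consistent}

A version of the result can be stated without an equilibrium concept. Following Lucas and Stokey, call a plan \emph{time consistent} if it satisfies \eqref{eq:budget} and, at every node $h\ne\varnothing$, its continuation solves the Ramsey problem for some inherited debt. \citet{DNY2021} show that the Ramsey plan can fail this test. It is nevertheless a limit of plans that pass it.

\begin{proposition}
\label{prop:exact}
Suppose taxes are bounded, $x_s'<0$ on $I_s$ for each $s$, and $b^\circ$ is regular. For every large $T$ there is a time-consistent plan that equals $c^*$ at dates $1,\dots,T-1$ and has welfare $V^R-O(\beta^T)$. The supporting debts have face values $O(\beta^{-T})$. The market values of their assets and of their liabilities are bounded uniformly over nodes and over $T$.
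\end{proposition}

Thus the large face values need not represent large financial positions. They reflect compound interest on a position of ordinary size.

\section{A high-debt benchmark}
\label{sec:benchmark}

This section and the next use the economy of \citet{DNY2021}. There are no shocks, spending is $g>0$, and
\[
 u(c,n)=\log c-\eta n^\gamma/\gamma,\qquad \gamma\ge1,\quad 0<\eta g^\gamma<1.
\]
We index nodes by dates and write $b_t$ and $p_t$ for the entries of $b$ and $p$. Then
\[
 x(c)=\frac1c,\qquad H(c)=1-\eta(c+g)^\gamma,\qquad \tau(c)=1-\eta c(c+g)^{\gamma-1}.
\]
The surplus $S(c)=cH(c)$ is strictly concave. It peaks at $c^L$, with value $S^L>0$, so taxes exceed the Laffer peak exactly when $c<c^L$. The first best $c^F>c^L$ has $\tau(c^F)=0$ and $S(c^F)=-g$. We assume that $[c^L,c^F]\subset I$.

Define $B(c,m)=c[\gamma-(\gamma+m)\tau(c)]$. Direct calculation gives
\begin{equation}
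 \frac{\partial\Lambda(c;m,d)}{\partial c}=\frac{d-B(c,m)}{c^2},
 \qquad
 \frac{S(c)-B(c,m)}c=S'(c)+m\tau(c).
 \label{eq:B}
\end{equation}
The bracket in the definition of $B$ is strictly increasing in $c$. Hence, for $m\ge0$,
\begin{equation}
 B(c,m)=d\ge0
 \quad\Longrightarrow\quad
 c\text{ is the unique maximizer of }\Lambda(\cdot\,;m,d).
 \label{eq:peak}
\end{equation}

To obtain the counterexample, take any $c_1^*\in(0,c^L)$ and put
\[
 W=\frac{U(c_1^*)}{1-\beta},\qquad Z=\frac{H(c_1^*)}{1-\beta}>0.
\]
Define $\mu>0$ by $B(c_1^*,\mu)=0$. The function $S'+\mu\tau$ is positive at $c_1^*$ and decreases to $-\infty$, so it equals $-\beta Z$ at a unique $c_0^*>c_1^*$. By \eqref{eq:B} and \eqref{eq:peak}, $(c_0^*,c_1^*,c_1^*,\dots)$ is the unique Ramsey plan for
\[
 b^\circ=(B(c_0^*,\mu),0,0,\dots).
\]
We have $c_0^*=c^F$ for at most one value of $c_1^*$. Excluding that value, and taking $c_0^*$ and $c_1^*$ interior to $I$, we call $b^\circ$ a \emph{high debt}. It is regular, and its Ramsey plan taxes above the Laffer peak from date one onward.

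\subsection{The size of the loss}

\begin{proposition}
\label{prop:sharp}
Suppose taxes are bounded and $b^\circ$ is a high debt. Fix any sufficiently large $\chi\le\infty$. There is $\delta>0$ such that, for all large finite $M$, every Markov equilibrium satisfies
\[
 \frac\delta M\le V^R-V(b^\circ)\le\frac CM.
\]
If $M=\infty$, no Markov equilibrium exists.
\end{proposition}

A successor would like to raise consumption at all dates in the same proportion. This leaves interest rates unchanged and moves taxes to the favorable side of the Laffer curve. Only a substantial claim on a date at which this cannot be done will stop it. With face values limited to $M$, such a date must have a discount weight of order at least $1/M$. Without a limit, the first government can approach Ramsey welfare but cannot attain it, and so it has no best choice.

\subsection{One bond, without lending or tax bounds}

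The proof of Theorem \ref{thm:main} uses both tax bounds and government assets. In the benchmark, convergence requires neither.

\begin{proposition}
\label{prop:bullet}
Let $b^\circ$ be a high debt and $\cB=\{b:0\le b_t\le M\text{ for all }t\}$. Suppose either that $I=(0,\infty)$ and $\chi=\infty$, or that taxes are bounded and $\chi>1/\mu$. There is a constant $C$ such that, for large $M$ and in every Markov equilibrium, the first government can obtain at least $V^R-C/\log M$ by issuing a single zero-coupon bond.
\end{proposition}

A government that has no assets cannot afford an unlimited labor subsidy. Its own budget therefore puts a floor under marginal utility. Since the room for devaluation is finite, there must be a maturity at which almost none of it is used.

\section{Equilibrium under declining payments}
\label{sec:annuity}

Now suppose that the government can issue only finite annuities and consols. Then $\cB$ consists of the sequences
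\begin{equation}
 b_0\ge b_1\ge\dots\ge0\quad\text{that are eventually constant.}
 \label{eq:declining}
\end{equation}
There is no limit on face value. We take $I=(0,\infty)$ and require exact balance, $\chi=\infty$. Call a plan \emph{capped} if $c_t\ge c^L$ at every date.

\begin{theorem}
\label{thm:annuity}
In the benchmark economy with debts restricted by \eqref{eq:declining}, a pure Markov equilibrium exists. In every Markov equilibrium:
\begin{enumerate}[label=(\roman*)]
 \item a debt $b$ is financed if and only if some capped plan satisfies its present-value budget;
 \item play from $b$ is the unique best such plan, in which $c_t$ maximizes $\Lambda(\cdot\,;m,b_t)$ on $[c^L,\infty)$ and $m\ge0$ is chosen to balance the budget;
 \item if $b$ is constant from date $T$ onward, the debt inherited at date $T$ is a consol.
\end{enumerate}
\end{theorem}

The cap is a consequence of equilibrium: every government is free to tax above the peak. The main step is to show that a unit consol is never worth more, in units of utility, than it would be with taxes permanently at the peak. Otherwise the government that faced nearly the highest such value would gain by converting its debt into a consol.

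For a high debt, the theorem gives a simple path. If the debt can be financed at all, the first government replaces it with a consol paying $S^L$, and taxes stay exactly at the Laffer peak thereafter. Welfare is strictly below $V^R$. Proposition \ref{prop:bullet} shows that this loss comes from the absence of long zero-coupon bonds.

\section{Maturities, existence, and scope}
\label{sec:scope}

\subsection{How long the bonds must be}

The results are asymptotic. With an annual discount factor of $0.96$, reducing the bound in Proposition \ref{prop:exact} tenfold adds about $56$ years to the maturity. The loss can therefore be substantial when maturities are short. Theorem \ref{thm:main} also identifies only welfare and allocations. The portfolio used in its proof is available to the government, which may prefer another.

\subsection{Exact balance and existence}

Theorem \ref{thm:main} and Propositions \ref{prop:sharp} and \ref{prop:bullet} apply to every equilibrium under exact balance. For the debt sets in those results, however, we prove existence only when $\chi$ is finite and taxes are bounded. We do not know whether an equilibrium always exists there when $\chi=\infty$ and $M<\infty$. Proposition \ref{prop:exact} and Theorem \ref{thm:annuity} require exact balance and need no such qualification.

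\subsection{What governments can promise}

Throughout, governments honor their debt, debt can be contingent on shocks, and there is no capital. A bond that cannot be devalued through interest rates can still be repudiated. Our arguments do not address default or capital levies.

\section{Conclusion}

How much is lost when debt management cannot sustain the Ramsey plan? If governments may issue long bonds with large face values, almost nothing is lost. A bond whose devaluation has been accepted in advance binds later governments in the way a promise about taxes would, and its cost can be put off to a distant date. The resulting loss is at most of order $1/M$, and this order is attained in the known counterexample to Lucas and Stokey.

When payments must decline with maturity, that counterexample has a lasting cost. Governments then behave as a planner would who could not tax above the Laffer peak, and their debt becomes a consol. The cost of discretion thus depends on which payment schedules governments are allowed to sell.

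\clearpage
\appendix

\section{Proof of existence}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $\mathcal P_s=\prod_h[x_h^-,x_h^+]$ and $\xu=\max_sx_s^+$. In the product topology, $\mathcal P_s$ and $\cB_s$ are compact and metrizable, and $\val pb$ is continuous on their product. Take bounds $\overline U$ and $\overline R$ for $|U|$ and $|R|$, and set $\overline V=(\overline U+\chi\overline R)/(1-\beta)$. Choose increasing nonempty finite sets $\cB_s^n$ whose union is dense in $\cB_s$.

Consider assignments of a pair $(V,p)\in[-\overline V,\overline V]\times\mathcal P_s$ to every $(s,b)$ with $b\in\cB_s^n$. Given an assignment, maximize \eqref{eq:payoff} over $c$ and over $b_{s'}\in\cB_{s'}^n$, using the assigned values and prices. Return the maximum, together with the set of means of $(x_s(c),(p_{s'})_{s'})$ under lotteries on the maximizers. By the maximum theorem, this correspondence has a closed graph and nonempty convex values. The Kakutani--Fan--Glicksberg theorem gives a fixed point $(V_n,p_n)$.

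Extend $V_n$ to $\cB_s$ by the same maximization. Then $|V_n|\le\overline V$ and
\[
 |V_n(s,b)-V_n(s,\tilde b)|\le\chi\xu\sum_hw(h)|b(h)-\tilde b(h)|,
\]
so the functions $V_n$ are equicontinuous. Along a subsequence they converge uniformly to a continuous $V$, and the sets $\cE_n=\{(s,b,p_n(s,b)):b\in\cB_s^n\}$ converge in the Hausdorff metric to a compact set $\cE$. By density, every admissible debt appears in $\cE$.

Every choice from $\cE$ is a limit of choices from $\cE_n$, which proves (i). Every position in $\cE$ is a limit of positions in $\cE_n$. A weak limit point of their lotteries is concentrated on choices from $\cE$ with payoff $V$, and has the required mean. Thus the set of lotteries satisfying (ii) is nonempty at each position. It has a closed graph, so the Kuratowski--Ryll-Nardzewski theorem gives a Borel selection. This selection defines play, and boundedness gives (iii).
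\end{proof}

\section{Proofs for the general results}

In this appendix, $O(\cdot)$ has constants that depend only on the economy and its initial Ramsey problem. They do not depend on $M$, $K$, $T$, $\chi$, or the equilibrium. Write $\xl=\min_sx_s^-$, $\xu=\max_sx_s^+$, and $r=\xu/\xl$. We abbreviate $\sum_{s'}\pi(s,s')$ by $\sum\pi$.

Let $\overline U$ and $\overline H$ bound $|U|$ and $|H|$, and define
\[
 N(e)=\frac{\mu\overline U+\overline H}{1-\beta}-\mu V(e).
\]
Since $\mu\chi>1$, the identities \eqref{eq:nobubble} imply
\begin{equation}
 |\val pb|\le N(e)\qquad\text{at every position }e=(s,b,p).
 \label{eq:N}
\end{equation}
Fix a consol, which is admissible when $M$ is large. Servicing it without trade has $R=0$. Its values $V_s$ therefore satisfy $V_s\ge-\overline U+\beta\min_{s'}V_{s'}$, and hence $V_s\ge-\overline U/(1-\beta)$. So every shock has a position with $N=O(1)$.

\begin{lemma}
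\label{lem:extreme}
For all sufficiently large $K$, if $M\ge2rK$, then every shock $s$ has a position $e=(s,b,p)$ with $N(e)=O(1)$ and $x_s^+-p(\varnothing)=O(1/K)$.
\end{lemma}

\begin{proof}
Fix $A$ so large that $\rho=\beta+4r/A<1$. For a sign $\sigma\in\{+,-\}$, identified with $\pm1$, let
\[
 J^\sigma(e)=K|p(\varnothing)-x_s^\sigma|+AN(e),
 \qquad
 G^\sigma=\max_s\ \inf_{e\text{ at }s}J^\sigma(e).
\]
The consol gives $0\le G^\sigma\le K\xu+O(1)$. We will show that
\begin{equation}
 G^\sigma\le\rho G^{-\sigma}+O(1).
 \label{eq:contraction}
\end{equation}
Applying this to both signs gives $G^+=O(1)$, which proves the lemma.

Fix $s$ and $\sigma$. For each $s'$, choose $e_{s'}=(s',b_{s'},p_{s'})$ within one of the infimum of $J^{-\sigma}$ at $s'$. Since $A>4r$, \eqref{eq:N} gives $|\val{p_{s'}}{b_{s'}}|\le K\xl/4+O(1)$. Choose $c$ with $x_s(c)=x_s^\sigma$, and define $K_1$ by
\begin{equation}
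 x_s^\sigma K_1=\beta\sum\pi\bigl[Kp_{s'}(\varnothing)-\sigma\val{p_{s'}}{b_{s'}}\bigr]-\sigma H_s(c).
 \label{eq:K1}
\end{equation}
For large $K$ we have $\beta K/(2r)\le K_1\le2rK$.

Let $b$ owe $-\sigma K_1$ today, $\sigma K$ at every node tomorrow, and nothing later. This debt is admissible. By \eqref{eq:K1}, the choice $(c,(e_{s'}))$ has zero residual at $b$. Hence there is a position $e=(s,b,p)$, and
\begin{equation}
 V(e)\ge-\overline U+\beta\sum\pi V(e_{s'}).
 \label{eq:mimic}
\end{equation}
Put $\nu=\beta\sum\pi N(e_{s'})$. Then $\nu\le\beta(G^{-\sigma}+1)/A$, and \eqref{eq:mimic} gives $N(e)\le\nu+O(1)$.

Let $\tilde e_{s'}$ be the random positions actually chosen at $e$. We have $V(e)\le\overline U+\beta\sum\pi\,\E V(\tilde e_{s'})$. Together with \eqref{eq:mimic}, this yields $\beta\sum\pi\,\E N(\tilde e_{s'})\le\nu+2\mu\overline U$. Also $J^{-\sigma}(e_{s'})\le J^{-\sigma}(\tilde e_{s'})+1$. Because $|y-x_{s'}^{-\sigma}|=\sigma(y-x_{s'}^{-\sigma})$ for $y\in[x_{s'}^-,x_{s'}^+]$, taking expectations gives
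\[
 \beta K\sum\pi\,\sigma\bigl[p_{s'}(\varnothing)-p(s')\bigr]\le2A\mu\overline U+1.
\]
Now use $\val pb=-\sigma K_1p(\varnothing)+\sigma\beta K\sum\pi\,p(s')$ and \eqref{eq:K1}:
\begin{align*}
 K_1|p(\varnothing)-x_s^\sigma|
 &=\val pb-H_s(c)-\beta\sum\pi\val{p_{s'}}{b_{s'}}
   +\beta K\sum\pi\,\sigma\bigl[p_{s'}(\varnothing)-p(s')\bigr]\\
 &\le2\nu+O(1).
\end{align*}
Since $K/K_1\le2r/\beta$, it follows that $J^\sigma(e)\le(4r/\beta+A)\nu+O(1)\le\rho G^{-\sigma}+O(1)$. This proves \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was derived from Lemma \ref{lem:accounting}. For the lower bound, let
\[
 Y(h)=H_h(c^*(h))-x_h(c^*(h))b^\circ(h),
\]
and take $\overline Y>0$ with $|Y|\le\overline Y$. If $M<\infty$, set $K=(M-\sup|b^\circ|)/(2r)$. If $M=\infty$, let $K$ be arbitrarily large. Let $T$ be the largest integer such that
\begin{equation}
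 \frac{\overline Y\beta^{-T}}{(1-\beta)\xl}\le\frac{\beta K}{2r}.
 \label{eq:T}
\end{equation}
For large $K$ we have $T\ge2$ and $\beta^T=O(1/K)$. It suffices to find a choice at $(s_0,b^\circ)$ with zero residual and payoff at least $V^R-O(\beta^T)$.

Working backward, we construct for every node with $1\le|h|\le T$ a position $e_h$ with debt $b^\circ_{|h}+k_h$ and prices $p_h$. The added debt $k_h$ is due only at calendar dates $T$ and $T+1$. For such a debt $k$, let $\ell_h(k)$ be its value at $h$ when nodes of date $T$ are priced at $x^-$ and nodes of date $T+1$ at $x^+$. This functional is linear.

\emph{Step 1: date $T$.} Let $|h|=T$, with shock $s$. Choose $c$ with $x_s(c)=x_s^-$, and take the positions $(s',b_{s'},p_{s'})$ of Lemma \ref{lem:extreme}. Let $k_h$ owe $a_h$ at $h$ and $-K$ at each successor, where
\[
 x_s^-a_h=H_s(c)-x_s^-b^\circ(h)
 +\beta\sum\pi\bigl[\val{p_{s'}}{b_{s'}-b^\circ_{|hs'}}+Kp_{s'}(\varnothing)\bigr].
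\]
This choice has zero residual at $b^\circ_{|h}+k_h$. By the lemma and \eqref{eq:N}, the right-hand side equals $\beta K\sum\pi\,x_{s'}^++O(1)$. Thus $\beta K/(2r)\le a_h\le2rK$ for large $K$, and the debt is admissible. Definition \ref{def:eq}(i) supplies a position $e_h$, with
\begin{equation}
 V(e_h)\ge-O(1),\qquad \ell_h(k_h)\ge-O(1).
 \label{eq:terminal}
\end{equation}

\emph{Step 2: earlier dates.} Let $1\le t=|h|<T$. Let $\hat k$ be zero at $h$ and equal to $k_{hs'}$ on each successor subtree. Let $z$ be the riskless unit bond due at $T+1$ if $Y(h)\ge0$, and at $T$ if $Y(h)<0$. Define
\[
 q=\beta\sum\pi\val{p_{hs'}}{z_{|s'}}\ge\beta^{T+1-t}\xl,
 \qquad
 k_h=\hat k+\frac{Y(h)}q\,z.
\]
The choice of $c^*(h)$ and $(e_{hs'})$ has zero residual at $b^\circ_{|h}+k_h$.

Each such adjustment lowers entries at date $T$ or raises entries at date $T+1$. Along any path, the adjustments total at most $\sum_{t\ge1}\overline Y\beta^{t-T-1}/\xl$, which is at most $\beta K/(2r)$ by \eqref{eq:T}. The entries of $k_h$ therefore lie in $[0,2rK]$ at date $T$ and in $[-K,0]$ at date $T+1$. So the debt is admissible, and there is a position $e_h$ with
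\begin{equation}
 V(e_h)\ge U_h(c^*(h))+\beta\sum\pi V(e_{hs'}).
 \label{eq:Vrec}
\end{equation}
If $Y(h)\ge0$, then $\ell_h(z)\ge q$. If $Y(h)<0$, then $\ell_h(z)\le q$. In both cases,
\begin{equation}
 \ell_h(k_h)\ge Y(h)+\beta\sum\pi\,\ell_{hs'}(k_{hs'}).
 \label{eq:lrec}
\end{equation}

\emph{Step 3: date zero.} Consider the choice of $c^*(\varnothing)$ and the date-one positions just constructed. Its payoff before any penalty, and its residual, are
\[
 \Pi=U_{s_0}(c^*(\varnothing))+\beta\sum\pi V(e_{s'}),
 \qquad
 R=Y(\varnothing)+\beta\sum\pi\val{p_{s'}}{k_{s'}}.
\]
By \eqref{eq:terminal} and \eqref{eq:Vrec}, $\Pi\ge V^R-O(\beta^T)$. The signs of the entries of $k_{s'}$ imply $\val{p_{s'}}{k_{s'}}\ge\ell_{s'}(k_{s'})$. Hence \eqref{eq:terminal}, \eqref{eq:lrec}, and \eqref{eq:budget} give
\[
 R\ge\sum_{|h|<T}w(h)Y(h)-O(\beta^T)\ge-O(\beta^T).
\]
For the opposite bound, apply Lemma \ref{lem:accounting} at each $e_{s'}$ with $m=\mu$ and $d=b^\circ_{|s'}$. By regularity,
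\[
 \mu\Pi+R\le\sum_hw(h)\bigl[\mu U_h(c^*(h))+Y(h)\bigr]=\mu V^R.
\]
Thus $|R|=O(\beta^T)$. By \eqref{eq:slope}, a change of size $O(\beta^T)$ in initial consumption makes the residual exactly zero. The successor positions are unchanged, so the payoff changes by $O(\beta^T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Choose $D$ with $D|x_s'|>|\mu U_s'+H_s'|$ on every $I_s$. Then $\Lambda_h(\cdot\,;\mu,d)$ is strictly increasing if $d\ge D$, and strictly decreasing if $d\le-D$. Define
\[
 (c(h),d(h))=
 \begin{cases}
  (c^*(h),b^\circ(h)),&|h|<T,\\
  (\max I_h,D),&|h|=T,T+2,\dots,\\
  (\min I_h,-D),&|h|=T+1,T+3,\dots.
 \end{cases}
\]
At $h\ne\varnothing$, let $z_h$ be the expected discounted sum of $H-xd$ along the continuation of $c$. These numbers are bounded uniformly in $h$ and $T$.

Add to $d_{|h}$ a riskless zero-coupon position whose market value under $c$ is $z_h$. It matures at the first date, no earlier than $\max\{T,|h|\}$, at which $d=D$ if $z_h\ge0$, or at which $d=-D$ if $z_h<0$. The continuation of $c$ satisfies the present-value budget for the resulting debt and still maximizes $\Lambda$ at every node. It therefore solves the Ramsey problem for that debt. The added position has market value $O(1)$ and face value $O(\beta^{-T})$.

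At date zero, $c$ misses \eqref{eq:budget} by $O(\beta^T)$ and its welfare differs from $V^R$ by $O(\beta^T)$. By \eqref{eq:slope}, an $O(\beta^T)$ change in $c(\varnothing)$ restores the budget without affecting any continuation.
\end{proof}

\section{Proofs for the high-debt benchmark}

Fix an equilibrium of the benchmark economy. A deterministic plan is \emph{attainable} if it is almost surely the play from some position, with all residuals zero. A plan \emph{balances} $b$ if $\sum_t\beta^t[H(c_t)-b_t/c_t]=0$. For $d\in[0,S^L]$, let $\hat c(d)\in[c^L,c^F)$ solve $S(c)=d$, and let $\hat m(d)\ge0$ be the value of $-S'/\tau$ at $\hat c(d)$. Part (c) of the next lemma is the consol result of \citet{DNY2022}, proved here for Definition \ref{def:eq}.

\begin{lemma}
\label{lem:verify}
Let $b$ be admissible.
\begin{enumerate}[label=(\alph*)]
 \item If $(c_0,c_1,\dots)$ balances $b$ and $(c_1,c_2,\dots)$ is attainable, then $b$ is financed and $V(b)\ge\sum_t\beta^tU(c_t)$.
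 \item Suppose $c$ balances $b$, $V(b)\ge\sum_t\beta^tU(c_t)$, and $b_t=B(c_t,m)\ge0$ for all $t$, where $m\ge0$ and either $\chi=\infty$ or $m\chi>1$. Then play from $b$ is $c$, with zero residuals.
 \item If $b$ is constant at $d\in[0,S^L]$ and either $\chi=\infty$ or $\hat m(d)\chi>1$, then play from $b$ is constant at $\hat c(d)$, with zero residuals.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $c_0$ and the position that generates the continuation. By \eqref{eq:nobubble}, the residual is $\sum_t\beta^t[H(c_t)-b_t/c_t]=0$.

For (b), apply \eqref{eq:accounting} with $d=b$. The left-hand side is at least $\sum_t\beta^t\Lambda(c_t;m,b_t)$. By \eqref{eq:peak}, the right-hand side is smaller unless play equals $c$ and the residuals vanish.

For (c), servicing the consol gives $V(b)\ge U(\hat c(d))+\beta V(b)$. By \eqref{eq:B}, $B(\hat c(d),\hat m(d))=d$, so (b) applies.
\end{proof}

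\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The upper bound is Theorem \ref{thm:main}. Write $\hat c=\hat c(S(c_1^*))\in(c^L,c^F)$ and $\hat m=\hat m(S(c_1^*))>0$. Fix $\chi>\max\{1/\mu,1/\hat m\}$.

\emph{Step 1: plans near $\hat c$ are attainable.} Let $c$ take values in a small neighborhood of $\hat c$ and equal $\hat c$ from some date onward. Put
\[
 m=-\frac{\sum_t\beta^tS'(c_t)}{\sum_t\beta^t\tau(c_t)},\qquad b_t=B(c_t,m).
\]
By \eqref{eq:B}, $c$ balances $b$. Moreover, $m$ is close to $\hat m$ and $b_t$ is close to $S(c_1^*)$. We can therefore fix the neighborhood, independently of $M\ge S^L$ and of the equilibrium, so that $m\chi>1$ and $0<b_t<S^L$. The constant plan is attainable by Lemma \ref{lem:verify}(c). Parts (a) and (b), with induction on the date from which $c$ equals $\hat c$, show that all these plans are attainable.

\emph{Step 2: a small loss implies nearly constant prices.} Suppose the lower bound fails. Then there is a sequence of equilibria with $M\to\infty$ and losses $\varepsilon=V^R-V(b^\circ)$ such that $\varepsilon M\to0$. For play from a position $e$, define
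\[
 \Gamma(e)=\E\sum_t\beta^t\bigl[\Lambda(c_1^*;\mu,0)-\Lambda(c_t;\mu,0)+P_t\bigr]\ge0,
\]
where $P_t$ is as in Lemma \ref{lem:accounting} with $m=\mu$. Applied at date zero, that lemma shows that the date-one position satisfies $\beta\E\Gamma\le\mu\varepsilon$. Choose $e=(b,p)$ with $\Gamma(e)\le\mu\varepsilon/\beta$.

The function $\Lambda(\cdot\,;\mu,0)$ is strongly concave on the compact interval $I$. Hence play from $e$ has $\E\sum_t\beta^t(c_t-c_1^*)^2=O(\varepsilon)$ and $\E\sum_t\beta^t|R_t|=O(\varepsilon)$. It follows that
\[
 V(e)\to W,\qquad \val pb\to Z,\qquad \sup_t\beta^t(p_t-1/c_1^*)^2=O(\varepsilon).
\]
Since $\varepsilon M\to0$, we can choose dates $T$ with $M\beta^T\to0$ and $\varepsilon\beta^{-T}\to0$. Then $p_t\to1/c_1^*$ uniformly over $t\le T$.

\emph{Step 3: a profitable deviation.} For $y$ in a small closed interval around $\hat c$, define
\[
 c_t(y)=\frac y{c_1^*p_t}\quad(t\le T),\qquad c_t(y)=\hat c\quad(t>T).
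\]
Far enough along the sequence, Step 1 applies to these plans and their continuations. Uniformly in $y$,
\begin{align*}
 \sum_t\beta^t\Bigl[H(c_t(y))-\frac{b_t}{c_t(y)}\Bigr]
 &=\sum_t\beta^tH(c_t(y))-\frac{c_1^*}y\val pb+O(M\beta^T)\\
 &\longrightarrow\frac{S(y)-S(c_1^*)}{(1-\beta)y}.
\end{align*}
The left-hand side is continuous in $y$, and the limit changes sign at $\hat c$. So there are values $y\to\hat c$ for which $c(y)$ balances $b$. Lemma \ref{lem:verify}(a) gives $\liminf V(e)\ge U(\hat c)/(1-\beta)$. This exceeds $W$ because $c_1^*<\hat c<c^F$, a contradiction.

Finally, suppose an equilibrium exists with $M=\infty$. Theorem \ref{thm:main} gives $\varepsilon=0$, so some position $e=(b,p)$ has $\Gamma(e)=0$. Repeat Step 3 at this position, with $\sup_t|b_t|$ in place of $M$ and $T\to\infty$. The same contradiction results.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bullet}]
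We first bound prices from below. This is immediate when taxes are bounded. In the other case, $b\ge0$ and \eqref{eq:nobubble} give
\[
 0\le\val pb\le\frac1{1-\beta}-\eta\,\E(c_0+g)^\gamma.
\]
By Jensen's inequality, $p_0=\E(1/c_0)\ge[\eta(1-\beta)]^{1/\gamma}$ at every position. Each $p_t$ is an average of such numbers. In both cases, then, all prices are at least some constant $\xl\in(0,1/c_1^*]$.

Lemma \ref{lem:accounting}, with $m=\mu$ and $d=0$, gives $\mu V(e)+\val pb\le\mu W+Z$. Thus
\begin{equation}
 V(e)\ge W\quad\Longrightarrow\quad0\le\val pb\le Z.
 \label{eq:frontier}
\end{equation}
Let $T$ be the largest integer with $\beta^{-T}Z/\xl\le M$. For $n=0,\dots,T$ we construct a position $e_n$ with $V(e_n)\ge W$ whose only debt is a payment $\beta^{-n}\kappa_n$ due in $n$ periods. Let $\xi_n\ge\xl$ be the entry of its price system at that maturity, and let $z_n=\kappa_n\xi_n$ be its market value.

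Start from the consol paying $S(c_1^*)$. Its value $V$ is at least $W$, so its market value $z_{-1}$ lies in $[0,Z]$. Set
\[
 \kappa_0=c_1^*[(1-\beta)Z+\beta z_{-1}],
 \qquad
 \kappa_{n+1}=\beta\kappa_n+\frac{(1-\beta)Z}{\xi_n}.
\]
By induction $\kappa_n\le Z/\xl$, so each debt is admissible. At each step, choosing $c_1^*$ and the previously constructed position has zero residual. Hence $e_n$ exists and $V(e_n)\ge U(c_1^*)+\beta W=W$. By \eqref{eq:frontier}, $0<z_n\le Z$.

Since $\kappa_0\ge c_1^*(1-\beta)Z$, we obtain
\[
 \prod_{n<T}\Bigl[1+(1-\beta)\Bigl(\frac Z{z_n}-1\Bigr)\Bigr]
 =\frac{\kappa_T}{\kappa_0}\le\frac1{(1-\beta)c_1^*\xl}.
\]
Every factor is at least one, so $Z-z_n=O(1/T)$ for some $n<T$. At $b^\circ$, the choice of $c_0^*$ and $e_n$ has residual $\beta(z_n-Z)$ and a payoff before penalty of at least $V^R$. By \eqref{eq:slope}, an $O(1/T)$ change in initial consumption removes the residual. As $T$ is of order $\log M$, the result follows.
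\end{proof}

\section{Proof for declining payments}

\begin{proof}[Proof of Theorem \ref{thm:annuity}]
For $b\in\cB$ and $m\ge0$, let $c_t^m$ maximize $\Lambda(\cdot\,;m,b_t)$ on $[c^L,\infty)$. By \eqref{eq:B}, it is the unique solution of
\begin{equation}
 c_t^m\ge c^L,\qquad
 \delta_t:=B(c_t^m,m)-b_t\ge0,\qquad
 \delta_t(c_t^m-c^L)=0.
 \label{eq:kt}
\end{equation}
The sequence $c_t^m$ is nonincreasing, and $\delta_t=\max\{B(c^L,m)-b_t,0\}$ is nondecreasing. Let
\[
 Y_t=H(c_t^m)-\frac{b_t}{c_t^m}=S'(c_t^m)+m\tau(c_t^m)+\frac{\delta_t}{c^L},
 \qquad
 F_b(m)=\sum_t\beta^tY_t.
\]
Since $S'$ and $\tau$ are decreasing, $Y_t$ is nondecreasing in $t$.

\emph{Step 1: the capped problem.} Consider a possibly random plan $c$ that balances $b$ in expectation and satisfies
\begin{equation}
 \sum_t\beta^t\delta_t\bigl[\E(1/c_t)-1/c^L\bigr]\le0.
 \label{eq:capcondition}
\end{equation}
We have $\Lambda(c;m,b_t)=\Lambda(c;m,b_t+\delta_t)+\delta_t/c$, and by \eqref{eq:peak} the first term on the right is uniquely maximized over $(0,\infty)$ at $c_t^m$. Summing gives
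\begin{equation}
 m\,\E\sum_t\beta^tU(c_t)\le m\sum_t\beta^tU(c_t^m)+F_b(m),
 \label{eq:capbound}
\end{equation}
with equality only if $c=c^m$ almost surely.

Every capped plan satisfies \eqref{eq:capcondition}. Taking $m=0$ shows that a capped plan can balance $b$ only if $F_b(0)\ge0$. Conversely, $F_b$ is continuous. It is negative for large $m$, because $c_t^m\to c^F$ and $S(c^F)<0$. So if $F_b(0)\ge0$, it has a root $m$. By \eqref{eq:capbound}, $c^m$ is then the unique best capped plan that balances $b$; when $m=0$ it is the only one. Denote it by $c[b]$, and let $\mathcal D=\{b\in\cB:F_b(0)\ge0\}$.

\emph{Step 2: continuations of capped optima are capped optima.} Let $b\in\mathcal D$, with root $m$ and $c=c[b]$. For $\theta\in[0,1]$, put
\[
 b_t'=(1-\theta)b_{t+1}+\theta B(c_{t+1},0),\qquad m'=(1-\theta)m.
\]
Since $B(\cdot,0)$ is positive and increasing, $b'\in\cB$. Since $B$ is affine in $m$, the plan $(c_1,c_2,\dots)$ satisfies \eqref{eq:kt} for $(b',m')$.

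At $\theta=0$, its budget surplus is $\sum_t\beta^tY_{t+1}$. This is nonnegative, because $Y_t$ is nondecreasing and has discounted sum zero. At $\theta=1$, the surplus is $\sum_t\beta^tS'(c_{t+1})\le0$. Some $\theta$ therefore gives $b'\in\mathcal D$ and $c[b']=(c_1,c_2,\dots)$. If $b$ is constant from date $T\ge1$, then $b'$ is constant from date $T-1$.

\emph{Step 3: equilibrium prices are bounded.} Fix any equilibrium, and write $\bar b=(1-\beta)\sum_t\beta^tb_t$. If $\bar b\le S^L$, the constant plan $\hat c(\bar b)$ balances $b$. Lemma \ref{lem:verify}(a) and (c) then give
\begin{equation}
 V(b)\ge\frac{U(\hat c(\bar b))}{1-\beta}\ge\frac{U(c^L)}{1-\beta}.
 \label{eq:convert}
\end{equation}
Let $c$ be the consumption in an equilibrium choice at $b$. Since $H\le1$ and $b\ge0$, equations \eqref{eq:residual} and \eqref{eq:nobubble} imply $b_0/c\le1/(1-\beta)$. If $b_0>S^L$, this gives $c\ge(1-\beta)S^L$. If $b_0\le S^L$, then \eqref{eq:convert} applies, and
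\[
 U(c)\ge\frac{U(c^L)-\beta U(c^F)}{1-\beta}.
\]
In both cases $c$ is bounded away from zero, uniformly over positions.

\emph{Step 4: a bound on the value of a consol.} Let $q(e)=(1-\beta)\sum_t\beta^tp_t$ and $\bar q=\sup_eq(e)$, which is finite by Step 3. We claim that $\bar q\le1/c^L$.

Suppose not. Then $S(1/\bar q)<S^L$. Choose $\varepsilon>0$ so small that $q'=\bar q-\varepsilon/(1-\beta)$ satisfies $q'>1/c^L$ and $\bar qS(1/\bar q)<q'S^L$. Take $e=(b,p)$ with $q(e)\ge\bar q-\varepsilon$. Every tail of $p$ is an average of equilibrium price systems, so $\sum_{t\ge n}\beta^t(p_t-\bar q)\le0$. Consequently,
\[
 \sum_{t<n}\beta^t(p_t-\bar q)\ge-\frac\varepsilon{1-\beta}\qquad\text{for all }n\le\infty.
\]
The debt $b$ is a nonnegative combination of the indicators of $\{t<n\}$, with total weight $b_0\le\bar b/(1-\beta)$. Hence
\begin{equation}
 (1-\beta)\val pb\ge\bar q\,\bar b-\varepsilon b_0\ge q'\bar b.
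 \label{eq:abel}
\end{equation}
The function $x\mapsto H(1/x)$ is increasing and concave. By \eqref{eq:nobubble} and Jensen's inequality, $(1-\beta)\val pb\le H(1/\bar q)=\bar qS(1/\bar q)$. Together with \eqref{eq:abel}, this gives $\bar b<S^L$.

Put $\hat c=\hat c(\bar b)$, and choose $m>0$ with $B(\hat c,m)=0$. Since $q'\bar b\ge\bar b/\hat c=H(\hat c)$, inequalities \eqref{eq:convert} and \eqref{eq:abel} yield
\[
 mV(e)+\val pb\ge\frac{\Lambda(\hat c;m,0)}{1-\beta}.
\]
By Lemma \ref{lem:accounting} and \eqref{eq:peak}, play from $e$ is constant at $\hat c$. But then $q(e)=1/\hat c\le1/c^L<q'\le q(e)$, a contradiction.

\emph{Step 5: uniqueness.} By Step 4, every position satisfies $\sum_{t\ge n}\beta^t(p_t-1/c^L)\le0$ for all $n$. Since $\delta_t$ is nonnegative and nondecreasing, equilibrium play satisfies \eqref{eq:capcondition} for every $m$. It also balances $b$ in expectation, so \eqref{eq:capbound} applies. Taking $m=0$ shows that every financed debt lies in $\mathcal D$. Taking $m$ to be a root shows that play is $c[b]$ whenever $V(b)$ is at least the welfare of $c[b]$.

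We prove that each $b\in\mathcal D$ is financed, with play $c[b]$, by induction on the date $T$ from which $b$ is constant. If $T=0$, then $b$ is a consol paying some $d\le S^L$, the plan $c[b]$ is constant at $\hat c(d)$, and Lemma \ref{lem:verify}(c) applies. If $T\ge1$, the continuation of $c[b]$ is attainable by Step 2 and the induction hypothesis. Lemma \ref{lem:verify}(a) then gives the required bound on $V(b)$. This proves (i) and (ii).

For (iii), the debt $b'$ inherited at date $T$ generates a constant plan $c$, which satisfies \eqref{eq:kt} for $b'$ and some $m$. If $c>c^L$, then $b_t'=B(c,m)$ for all $t$, and balance makes this constant equal to $S(c)$. If $c=c^L$, then $b_t'\le B(c^L,m)\le S^L$, and balance forces $b_t'=S^L$ for all $t$.

\emph{Step 6: existence.} Let the financed debts be $\mathcal D$, which contains every admissible consol. Assign to $b$ the welfare of $c[b]$ and the prices $1/c_t[b]$. Let the government choose $c_0[b]$ and the debt $b'$ of Step 2, using the smallest suitable $\theta$. Conditions (ii) and (iii) of Definition \ref{def:eq} hold by construction.

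To check (i), take any $b\in\cB$ and any choice with zero residual. It generates a plan that balances $b$ and has $c_t\ge c^L$ for $t\ge1$. This plan satisfies \eqref{eq:capcondition} whenever $\delta_0=0$. If instead $\delta_0>0$, then $b_t<B(c^L,m)\le S^L$ and $c_t^m=c^L$ for all $t$, so $F_b(m)>0$. Thus \eqref{eq:capbound} holds whenever $F_b(m)\le0$. At $m=0$ this rules out $F_b(0)<0$, so $b\in\mathcal D$. At a root of $F_b$ it shows that the choice is no better than $c[b]$.
\end{proof}

\end{document}
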